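\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{step}{Step}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\GL}{GL}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{Strongly scale-invariant solvable groups}
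\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Benjamini--Nekrashevych--Pete conjecture for all torsion-free solvable groups and all metabelian groups, and for their finite extensions: if such a group is strongly scale-invariant, then it is virtually nilpotent. The last step of the proof adapts the linearisation technique of Nielsen theory on solvmanifolds to groups that are not assumed to have finite rank.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group $\Gamma$ is \emph{strongly scale-invariant} if there is an injective morphism $\varphi:\Gamma\to\Gamma$ with image of finite index such that $\bigcap_{n\geq 0}\varphi^n(\Gamma)$ is finite. The standard examples come from expanding maps on infra-nilmanifolds. After disproving a stronger conjecture of I. Benjamini, V. Nekrashevych and G. Pete \cite[Question 1.1]{NP} asked whether all strongly scale-invariant groups are virtually nilpotent; the affirmative statement is known as the Benjamini--Nekrashevych--Pete conjecture. It was verified under additional hypotheses on $\varphi$ in \cite{vL,HLvL}. For arbitrary $\varphi$, J. Der\'e \cite{dere} proved it for virtually polycyclic groups (see also \cite{wardell}), and J. Der\'e and M. Pengitore \cite[Theorem 7.9]{DP} extended this to virtually solvable groups of finite abelian ranks. Both results rest on algebraic hulls over $\QQ$, which require finite rank. Here we remove the assumption on the rank: we prove the conjecture for every virtually solvable group without infinite normal subgroups of finite exponent, and for every virtually metabelian group (Theorem \ref{thm:main}). Groups outside these two classes are not treated.

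The last step of our proof uses linearisations, as in the Nielsen theory of $n$-valued maps. There, K. Dekimpe and L. De Weerdt \cite{DDW} consider a morphism $\Gamma\to\Gamma'$ defined on a finite index subgroup $\Gamma$ of a suitable polycyclic group $\Gamma'$. They decompose it into rational matrices $F_i$ on the abelian layers of the group, and obtain the formula
\begin{equation}\label{eq:DDW}
N(f,q)=[\Gamma':\Gamma]\prod_{i=0}^c\left|\det(I-F_i)\right|
\end{equation}
for the associated Nielsen coincidence number, building on \cite{KM,DVdB}. We decompose $\varphi$ in the same way. The finiteness of the index of $\varphi(\Gamma)$, read layer by layer, forces the layers to have finite rank or Krull dimension at most one (Theorems \ref{thm:algebraic} and \ref{thm:metabelian}). The analogue of the product of determinants then bounds the obstruction to lifting fixed points from the top layer, which leads to nilpotency (Theorem \ref{thm:criterion}).

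\section{Linearisations}

\subsection{Self-embeddings}\label{subsec:self}

By a \emph{self-embedding} of a group $\Gamma$ we mean an injective morphism $\varphi:\Gamma\to\Gamma$ with image of finite index. We write
\[
K(\varphi)=\bigcap_{n\geq 0}\varphi^n(\Gamma),\qquad \fix(\varphi)=\{\gamma\in\Gamma\mid \varphi(\gamma)=\gamma\}.
\]
The group $K(\varphi)$ does not change when $\varphi$ is replaced by a positive power. It contains every subgroup $H$ with $\varphi(H)=H$, and in particular $\fix(\varphi)$.

If $\Gamma$ is finitely generated, let $\Gamma(n)$ be the intersection of its subgroups of index at most $n$. This is a finite index normal subgroup that every endomorphism maps into itself, and every finite index subgroup contains some $\Gamma(n)$. A self-embedding $\varphi$ restricts to a self-embedding $\varphi'$ of $\Gamma(n)$, with $K(\varphi')\subseteq K(\varphi)\cap\Gamma(n)$.

\begin{rmk}
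If $\varphi$ is induced by an $n$-fold covering $q:M\to M$, then $x\mapsto q^{-1}(x)$ is an $n$-valued map. One of its induced morphisms, in the sense of \cite{DDW}, is $\varphi^{-1}:\varphi(\Gamma)\to\Gamma$. Thus the morphisms in \eqref{eq:DDW} include the inverses of self-embeddings of the groups considered there.
\end{rmk}

\subsection{Fixed points and layers}

\begin{df}
Let $\varphi$ be an endomorphism of $\Gamma$. A \emph{$\varphi$-series} is a series
\[
\Gamma=\Gamma_0\rhd\Gamma_1\rhd\ldots\rhd\Gamma_{c+1}=1
\]
of normal subgroups of $\Gamma$ with $\varphi(\Gamma_i)\subseteq\Gamma_i$, such that $\Gamma_0/\Gamma_1$ is abelian and $[\Gamma_1,\Gamma_i]\subseteq\Gamma_{i+1}$ for all $i\geq1$. Its \emph{layers} are the abelian groups $\Lambda_i=\Gamma_i/\Gamma_{i+1}$, written additively. The induced morphisms $\varphi_i:\Lambda_i\to\Lambda_i$ form the \emph{linearisation} of $\varphi$.
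\end{df}

Conjugation gives actions $\mu_i:\Lambda_0\to\Aut(\Lambda_i)$. Applying $\varphi$ to a conjugate yields the relation
\begin{equation}\label{eq:intertwine}
\varphi_i\,\mu_i(v)=\mu_i(\varphi_0(v))\,\varphi_i\qquad(v\in\Lambda_0,\ i\geq1)
\end{equation}
of \cite[Section 3.4]{DDW}. Our layers need not be finitely generated, so in place of $\left|\det(I-F_i)\right|$ we use the index of $(1-\varphi_i)\Lambda_i$. The next lemma is a form of a standard exact sequence for Reidemeister classes (cf.\ \cite{heath}).

\begin{lem}\label{lem:product}
Given a $\varphi$-series, suppose that
\[
r=\prod_{i=1}^c\,[\Lambda_i:(1-\varphi_i)\Lambda_i]
\]
is finite. Then the image of $\fix(\varphi)$ in $\fix(\varphi_0)$ has index at most $r$.
\end{lem}

\begin{proof}
Let $P\subseteq\Gamma$ be the preimage of $\fix(\varphi_0)$. It acts on the set $\Gamma_1$ by $g\cdot x=gx\varphi(g)^{-1}$. For $i\geq 1$, let $X_i\subseteq\Gamma_i$ be a set of representatives for $\Lambda_i/(1-\varphi_i)\Lambda_i$.

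If $x\in X_1\cdots X_{i-1}\Gamma_i$ and $g\in\Gamma_i$, then $g\cdot x\equiv x\,g\varphi(g)^{-1}$ modulo $\Gamma_{i+1}$, because $\Lambda_i$ is central in $\Gamma_1/\Gamma_{i+1}$. Hence $g\cdot x\in X_1\cdots X_i\Gamma_{i+1}$ for a suitable $g$. By induction, every $\Gamma_1$-orbit meets $X_1\cdots X_c$, so there are at most $r$ such orbits.

The group $P$ permutes the $\Gamma_1$-orbits, and the stabiliser of the orbit of $1$ is $\Gamma_1\fix(\varphi)$. Therefore $[P:\Gamma_1\fix(\varphi)]\leq r$.
\end{proof}

We call an automorphism $u$ of an abelian group \emph{unipotent} if $(u-1)^n=0$ for some $n$.

\begin{thm}\label{thm:criterion}
Let $\varphi$ be an endomorphism of a finitely generated group $\Gamma$ with $\fix(\varphi)$ finite. Suppose $\Gamma$ has a $\varphi$-series such that, for all $i\geq1$:
\begin{itemize}
\item[(1)] if $1-\varphi_i$ has finite kernel, then it has finite cokernel;
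\item[(2)] $\mu_i(\varphi_0(v)-v)$ is unipotent for all $v\in\Lambda_0$.
\end{itemize}
Then $\Gamma$ is virtually nilpotent.
\end{thm}

\begin{proof}
We show by downward induction that $\fix(\varphi_i)$ is finite for all $i\geq0$. If this is known for all $j>i$, then these $1-\varphi_j$ have finite cokernel by (1). Lemma \ref{lem:product}, applied to the series $\Gamma_i\rhd\Gamma_{i+1}\rhd\ldots$, shows that the image of the finite group $\fix(\varphi)\cap\Gamma_i$ has finite index in $\fix(\varphi_i)$. This completes the induction.

In particular $\varphi_0-1$ has finite kernel. As $\Lambda_0$ is finitely generated, the subgroup $\Lambda'=(\varphi_0-1)\Lambda_0$ has finite index. By (2), the group $\mu_i(\Lambda')$ is generated by finitely many commuting unipotent automorphisms, so the augmentation ideal of $\ZZ[\Lambda']$ acts nilpotently on $\Lambda_i$. If $\Gamma'$ is the preimage of $\Lambda'$, the series $\Gamma'\rhd\Gamma_1\rhd\ldots\rhd 1$ can therefore be refined to a central series of $\Gamma'$.
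\end{proof}

Condition (2) says that $\varphi_0$ preserves the eigenvalues of the actions $\mu_i$. It takes the place of the netness hypothesis in \cite[Section 4.3]{DDW} and \cite{DVdB}. Condition (1) is automatic for torsion-free layers of finite rank:

\begin{lem}\label{lem:finite-rank}
An injective endomorphism $\psi$ of a torsion-free abelian group $\Lambda$ of finite rank has finite cokernel.
\end{lem}

\begin{proof}
Clearing denominators in the characteristic polynomial of $\psi$ on $\Lambda\otimes\QQ$ gives $\psi P(\psi)=n$, with $P\in\ZZ[x]$ and $n$ a non-zero integer. So $\psi(\Lambda)\supseteq n\Lambda$, and $\Lambda/n\Lambda$ is finite.
\end{proof}

In infinite rank, condition (1) can fail (see section \ref{subsec:example}). The next two sections serve to establish it.

\section{The structure of self-embeddings}

Throughout this section, $\varphi$ is a self-embedding of a finitely generated group $\Gamma$.

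\subsection{The contraction group}

The profinite completion of a finite index subgroup of $\Gamma$ is an open subgroup of the profinite completion $\hat\Gamma$. Hence $\varphi$ induces an injective morphism $\hat\varphi:\hat\Gamma\to\hat\Gamma$ with open image. The following decomposition is due to C. Reid \cite{reid}, and was applied to strongly scale-invariant groups in \cite{HLvL}.

\begin{lem}\label{lem:reid}
We have $\hat\Gamma=C_0\rtimes D$ for closed subgroups $C_0$ and $D$ such that $\hat\varphi(D)=D$, the group $\hat\varphi(C_0)$ is open in $C_0$, and $\hat\varphi^n(x)\to1$ for all $x\in C_0$. The preimage of $D$ in $\Gamma$ is $K(\varphi)$.
\end{lem}

\begin{proof}
On each finite group $\Gamma/\Gamma(n)$, the endomorphisms induced by $\varphi^{k!}$ are all equal to one idempotent once $k$ is large. These idempotents define a continuous idempotent endomorphism of $\hat\Gamma$ that commutes with $\hat\varphi$. Let $C_0$ be its kernel and $D$ its image, so that $\hat\Gamma=C_0\rtimes D$. Looking at the finite quotients, we see that $\hat\varphi^n(x)\to1$ on $C_0$ and that $\hat\varphi(D)=D=\bigcap_n\hat\varphi^n(\hat\Gamma)$. The group $\hat\varphi(C_0)=\hat\varphi(\hat\Gamma)\cap C_0$ is open in $C_0$. Finally, the finite index subgroup $\varphi^n(\Gamma)$ is the preimage of its closure $\hat\varphi^n(\hat\Gamma)$.
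\end{proof}

The direct limit of copies of $\hat\Gamma$ along $\hat\varphi$ is a group $C\rtimes D$. Here $C$ is totally disconnected and locally compact, and contains $C_0$ as an open subgroup. The morphism $\hat\varphi$ extends to an automorphism of $C\rtimes D$, whose restriction to $C$ we denote by $s$. We use the structure theorem of H. Gl\"ockner and G. Willis, together with a theorem of J. S. P. Wang on its $p$-adic factors.

\begin{thm}[{\cite[Theorems A and B]{GW}, \cite[Theorem 3.5]{wang}}]\label{thm:GW}
Let $C$ be a totally disconnected locally compact group with a topological automorphism $s$ such that $s^n(x)\to1$ for all $x\in C$. Then, as a topological group,
\[
C=T\times\prod_{p\in\Pi}C_p,
\]
where $T$ has finite exponent, $\Pi$ is a finite set of primes, and $C_p$ is the group of $\QQ_p$-points of a unipotent algebraic group $\bC_p$ over $\QQ_p$.
\end{thm}

Let $e$ be the exponent of $T$. Then $T$ is the set of torsion elements of $C$, and $C_p$ is the set of $e$-th powers $x$ with $x^{p^n}\to1$. So every topological automorphism of $C$ preserves all factors.

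\subsection{The affine representations}

For a unipotent group $\bC$ in characteristic zero with Lie algebra $\fc$, we identify $\Aut(\bC)$ with $\Aut(\fc)$. Then $\Aff(\bC)=\bC\rtimes\Aut(\bC)$ is a linear algebraic group. The component of an element in $\Aut(\bC)$ is its \emph{linear part}.

Every topological automorphism of $C_p$ is induced by an automorphism of its Lie algebra. Projecting $C$ onto $C_p$, and letting $D$ act by conjugation, we obtain a continuous morphism $\hat\Gamma\to\Aff(\bC_p)(\QQ_p)$. Let $\rho_p$ be its composition with $\Gamma\to\hat\Gamma$, let $s_p$ be the restriction of $s$ to $C_p$, and put
\[
B=\{\gamma\in\Gamma\mid \rho_p(\gamma)=1\text{ for all }p\in\Pi\}.
\]

\begin{lem}\label{lem:affine}
For every $p\in\Pi$:
\begin{itemize}
\item[(a)] $\rho_p(\varphi(\gamma))=s_p\rho_p(\gamma)s_p^{-1}$ for all $\gamma\in\Gamma$;
\item[(b)] the Zariski closure of $\rho_p(\Gamma)$ contains $\bC_p$;
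\item[(c)] the eigenvalues of the linear parts of elements of $\rho_p(\Gamma)$ have $p$-adic absolute value $1$, and those of $s_p$ have absolute value less than $1$.
\end{itemize}
\end{lem}

\begin{proof}
For $d\in D$, conjugation with $\hat\varphi(d)$ acts on $C$ as $s\circ d\circ s^{-1}$, which gives (a). By continuity, the Zariski closure of $\rho_p(\Gamma)$ contains the image of $\hat\Gamma$. In particular it contains the open subgroup $C_0\cap C_p$ of $C_p$, which is Zariski dense in $\bC_p$. This proves (b). For (c), the linear parts lie in the image of the compact group $D$, and $s_p^n\to0$ on the Lie algebra.
\end{proof}

\begin{lem}\label{lem:kernel}
Suppose $\Gamma$ is virtually solvable and $K(\varphi)$ is finite. If $B$ is infinite, then $\Gamma$ has an infinite normal subgroup of finite exponent.
\end{lem}

\begin{proof}
We first show that every abelian normal subgroup $A$ of $\Gamma$ with $A\subseteq B$ has finite exponent. The closure $\bar A$ of its image in $\hat\Gamma$ is abelian and normal, and $T_0=T\cap C_0$ is normal in $\hat\Gamma$ as well. Take $a\in A$, with image $\bar a\in\bar A$. For $t\in T_0$, the commutator $[\bar a,t]$ lies in $\bar A\cap T_0$. It therefore commutes with $\bar a$, and $[\bar a^e,t]=[\bar a,t]^e=1$. Thus $\bar a^e$ centralises $T_0$.

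Write $\bar a^e=td$ with $t\in C_0$ and $d\in D$. Since $a\in B$, we have $t\in T_0$. So $t$ commutes with $td$, hence with $d$, and $\bar a^{e^2}=t^ed^e=d^e\in D$. By Lemma \ref{lem:reid}, the element $a^{e^2}$ lies in the finite group $K(\varphi)$. Hence $A$ has finite exponent.

Now let $\Gamma'$ be a solvable normal subgroup of finite index, and let $E$ be the last infinite term of the derived series of $B\cap\Gamma'$. Then $[E,E]$ has finite order $n$, so its centraliser $E_1$ in $E$ is an infinite normal subgroup of $\Gamma$. For $x,y\in E_1$ we have $[x^n,y]=[x,y]^n=1$, so $x^n$ lies in the centre of $E_1$. This centre has finite exponent by the first part, and therefore so has $E_1$.
\end{proof}

\section{The size of the layers}

We use standard results from \cite{borel} and \cite{matsumura}, and the following facts on a domain $R$ that is finitely generated as a ring. Its normalisation is a finite $R$-module. Its maximal ideals have finite index, and all have height $\dim R$. If $R$ has characteristic zero, then $\dim R$ is one more than its transcendence degree over $\QQ$.

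\subsection{Solvable affine groups}

\begin{lem}\label{lem:connected}
Let $\Delta$ be a virtually solvable subgroup of a linear algebraic group, with Zariski closure $\bH$, and let $s$ be an element such that $s\Delta s^{-1}$ is a finite index subgroup of $\Delta$. Then conjugation with $s$ restricts to a self-embedding of $\Delta\cap\bH^\circ$, and some connected solvable closed subgroup $\bS$ contains both $\bH^\circ$ and a positive power of $s$.
\end{lem}

\begin{proof}
The descending chain of closed subgroups $s^n\bH s^{-n}$ stabilises, so $s$ normalises $\bH$ and $\bH^\circ$. This gives the first claim. Let $\bS$ be the identity component of the Zariski closure of $\langle\Delta,s\rangle$. Its commutator subgroup is connected and contained in $\bH$, so it lies in the solvable group $\bH^\circ$.
\end{proof}

\begin{thm}\label{thm:algebraic}
Let $\bC$ be a unipotent group over $k=\overline{\QQ}_p$, let $\Delta\subseteq\Aff(\bC)$ be finitely generated and virtually solvable, and let $s\in\Aut(\bC)$. Suppose that:
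\begin{itemize}
\item[(a)] $s\Delta s^{-1}$ is a finite index subgroup of $\Delta$;
\item[(b)] the Zariski closure $\bH$ of $\Delta$ contains $\bC$;
\item[(c)] the eigenvalues of the linear parts of elements of $\Delta$ have $p$-adic absolute value $1$, and those of $s$ have absolute value less than $1$.
\end{itemize}
Then, in every rational representation of $\Aff(\bC)$, the eigenvalues of all elements of $\Delta$ are algebraic over $\QQ$.\end{thm}

By Lemma \ref{lem:connected}, we may assume that $\bH$ and $s$ lie in a connected solvable closed subgroup $\bS$ of $\Aff(\bC)$. The Lie--Kolchin theorem gives a full flag
\[
\fc=\fc_0\supset\fc_1\supset\ldots\supset\fc_m=0
\]
in the Lie algebra of $\bC$ that is invariant under the adjoint action of $\bS$. Its terms are ideals, since $\bC\subseteq\bS$. Let $\chi_j$ be the character by which $\bS$ acts on $\fc_{j-1}/\fc_j$. The values $\chi_j(g)$ are the eigenvalues of the linear part of $g$. The proof consists of four steps.

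\begin{step}\label{step:characters}
Every character of $\bS$ is a product of integer powers of the $\chi_j$.
\end{step}

\begin{proof}
The common kernel of the $\chi_j$ consists of elements with unipotent linear part, so it is unipotent and every character is trivial on it. Hence every character factors through the image of $(\chi_1,\ldots,\chi_m)$. This is a subtorus of $(k^*)^m$, and its characters are restrictions of monomials.
\end{proof}

The eigenvalues in a rational representation of $\bS$ are values of characters. So it suffices to show that all groups $\chi_j(\Delta)$ consist of algebraic numbers. Suppose this is false, and take the least $j$ for which it fails. Conditions (a)--(c) are inherited by the images of $\Delta$ and $s$ in $\Aff(\bC/\exp\fc_j)$, so we may assume $j=m$. Write
\[
\chi=\chi_m,\qquad \lambda=\chi(s),\qquad R_0=\ZZ[\chi(\Delta)]\subseteq k.
\]
Thus $R_0$ contains a transcendental number, whereas $\chi_j(\Delta)$ consists of algebraic numbers for $j<m$.

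\begin{step}\label{step:valuation}
There is a non-archimedean absolute value $\|\cdot\|$ on $k$ such that $\|\chi_j(\delta)\|=1$ for all $j$ and all $\delta\in\Delta$, such that $\|\lambda\|<1$, and such that $R_0$ has infinite image in the residue field.
\end{step}

\begin{proof}
Let $R$ be the ring generated by $\lambda$ and all $\chi_j(\Delta)$. It is finitely generated, because $\Delta$ is, and $\dim R\geq2$. By (c), it lies in the $p$-adic valuation ring and $\lambda$ is a non-zero non-unit of $R$. A prime $\fp$ of $R$ that is minimal over $\lambda$ has height one, by Krull's principal ideal theorem. So it is not maximal, and $R/\fp$ is infinite.

Suppose $R_0$ has finite image in $R/\fp$. Then $R/\fp$ has positive characteristic $\ell$, and the elements of $\chi(\Delta)$ become algebraic over $\FF_\ell$. So do the elements of $\chi_j(\Delta)$ for $j<m$, being roots of primitive integer polynomials. Since $\lambda\in\fp$, the ring $R/\fp$ is generated by finitely many algebraic elements. This makes it finite, which is a contradiction.

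A prime above $\fp$ in the normalisation of $R_\fp$ defines a discrete valuation that is non-negative on $R$ and positive exactly on $\fp$. Extend the corresponding absolute value to $k$. The elements $\chi_j(\delta)$ are units of $R$, and $R/\fp$ embeds in the residue field, so all three properties hold.
\end{proof}

\begin{step}\label{step:bounded}
Every regular function on $\bS$ is bounded on $\Delta$ for $\|\cdot\|$.
\end{step}

\begin{proof}
Embed $\bS$ as a closed group of upper triangular matrices, and take a finite generating set of $\Delta$ that is closed under inverses. By Steps \ref{step:characters} and \ref{step:valuation}, the diagonal entries of the generators have absolute value $1$. After conjugating with a suitable diagonal matrix, all their entries have absolute value at most $1$. The same then holds for all elements of $\Delta$. Regular functions are polynomials in the matrix entries and the inverse of the determinant, so they are bounded on $\Delta$.
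\end{proof}

\begin{step}\label{step:layer}
There is a non-zero $R_0$-submodule $\Lambda\subseteq k$, bounded for $\|\cdot\|$, such that $\lambda\Lambda$ is a finite index subgroup of $\Lambda$.
\end{step}

\begin{proof}
Let $N$ be the intersection of $\Delta$ with the unipotent radical of $\bS$, and let $\bN$ be its Zariski closure. Then $\Delta$ and $s$ normalise $\bN$, and $N$ contains $[\Delta,\Delta]$ and all elements $s\delta s^{-1}\delta^{-1}$ with $\delta\in\Delta$. Therefore $\Delta$ and $s$ act by commuting linear maps on the vector spaces
\[
V_i=\gamma_i(\bN)/\gamma_{i+1}(\bN)
\]
given by the lower central series. Let $\Lambda_i\subseteq V_i$ be the image of $\Delta\cap\gamma_i(\bN)$. This subgroup is $\Delta$-invariant, and it spans $V_i$ since $\gamma_i(N)$ is Zariski dense in $\gamma_i(\bN)$. Moreover, $s$ maps it onto the image of $s\Delta s^{-1}\cap\gamma_i(\bN)$, so
\begin{equation}\label{eq:index}
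[\Lambda_i:s(\Lambda_i)]\leq[\Delta:s\Delta s^{-1}]<\infty.
\end{equation}

The one-dimensional group $\mathbf{Z}=\exp\fc_{m-1}$ lies in $\bH$ by (b), and $\bH$ acts on it by the non-trivial character $\chi$. Hence $\mathbf{Z}\subseteq[\bH,\bH]\subseteq\bN$. Let $i$ be maximal with $\mathbf{Z}\subseteq\gamma_i(\bN)$. Then $V_i$ contains a common eigenvector of $\Delta$ and $s$ with character $\chi$. Since these operators commute, the corresponding generalised eigenspace is a direct summand. So there is a non-zero linear form $\omega:V_i\to k$ with
\[
\omega(g\cdot v)=\chi(g)\,\omega(v)\qquad(g\in\langle\Delta,s\rangle,\ v\in V_i).
\]
Put $\Lambda=\omega(\Lambda_i)$. This is a non-zero $R_0$-module, and $\lambda\Lambda$ has finite index in it by \eqref{eq:index}. The form $\omega$ defines a regular function on the closed subgroup $\gamma_i(\bN)$, which extends to $\bS$. So $\Lambda$ is bounded by Step \ref{step:bounded}.
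\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Take $0\neq z\in\Lambda$. Since $\Lambda$ is bounded and $\|\lambda\|<1$, there is an $n$ such that all elements of $\lambda^n\Lambda$ have absolute value less than $\|z\|$. By Step \ref{step:valuation}, there are $a_1,a_2,\ldots\in R_0$ with $\|a_i-a_j\|=1$ for $i\neq j$. The elements $a_iz\in\Lambda$ are then pairwise distinct modulo $\lambda^n\Lambda$. This is impossible, as $[\Lambda:\lambda^n\Lambda]=[\Lambda:\lambda\Lambda]^n$ is finite.
\end{proof}

\subsection{Metabelian groups}

For metabelian groups we work directly with the commutator subgroup, which allows for torsion. The \emph{dimension} of a finitely generated $R$-module $X$ is the Krull dimension of $R/\Ann X$. Over a finitely generated commutative ring, such a module is finite if and only if its dimension is at most $0$. We need a finiteness result of a well-known type.

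\begin{lem}\label{lem:extension}
Let $R$ be a finitely generated commutative ring, and $X\subseteq X'$ two $R$-modules. Suppose that $X$ is finitely generated, that $X'/X$ is a union of finite submodules, and that all non-zero cyclic submodules of $X'$ have dimension at least $2$. Then $X'$ is finitely generated.
\end{lem}

\begin{proof}
A non-zero cyclic submodule of $X'$ is infinite and has finite image in $X'/X$, so it meets $X$. In particular, $X'=0$ if $X=0$. We argue by noetherian induction on $X$.

Let $\fp$ be maximal among the associated primes of $X'$, and put $Y'=\{x\in X'\mid\fp x=0\}$ and $Y=Y'\cap X\neq0$. Multiplication with generators of $\fp$ embeds $X'/Y'$ in a finite direct sum of copies of $X'$. So the pair $X/Y\subseteq X'/Y'$ satisfies the hypotheses, and $X'/Y'$ is finitely generated by induction.

By maximality of $\fp$, the module $Y'$ is torsion-free over $R/\fp$. Let $\tilde R$ be the normalisation of $R/\fp$ and $L$ its fraction field; note that $\dim\tilde R\geq2$. For every $y\in Y'$ there is a finite index ideal $J$ of $R/\fp$ with $Jy\subseteq Y$. Thus $Y'\subseteq Y\otimes L$, and we identify this vector space with $L^r$ in such a way that $Y\subseteq\tilde R^r$. The primes of $\tilde R$ containing $J$ are maximal, so they have height at least $2$. Hence the coordinates of $y$ lie in the localisation of $\tilde R$ at every prime of height one, and therefore in $\tilde R$. So $Y'$ is a submodule of the finitely generated $R$-module $\tilde R^r$.
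\end{proof}

\begin{thm}\label{thm:metabelian}
Let $\Gamma$ be a finitely generated metabelian group without non-trivial finite normal subgroups, and $\varphi$ a self-embedding with $K(\varphi)=1$. Then $A=[\Gamma,\Gamma]$ has dimension at most $1$ over $\ZZ[\Gamma/A]$. After replacing $\varphi$ by a positive power, the series $\Gamma\rhd A\rhd1$ satisfies conditions (1) and (2) of Theorem \ref{thm:criterion}.
\end{thm}

Write $Q=\Gamma/A$, multiplicatively, and $R=\ZZ[Q]$. The $R$-module $A$ is finitely generated \cite{hall54} and has no non-zero finite submodules. Let $F=\varphi_1:A\to A$, and let $\theta$ be the ring endomorphism of $R$ induced by $\varphi_0$.

Since $\varphi_0(Q)$ has finite index in $Q$, the ring $R$ is finite over $\theta(R)$ and $\ker\varphi_0$ is finite. The subgroup $F(A)$ has index $|\ker\varphi_0|$ in $A\cap\varphi(\Gamma)$, so it has finite index in $A$.

For an $R$-module $X$, let $X^\theta$ be the group $X$ on which $z\in R$ acts as $\theta(z)$. By \eqref{eq:intertwine},
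\[
F:A\to A^\theta
\]
is a module morphism; it is injective and has finite cokernel. If $X$ is finitely generated, then so is $X^\theta$, with the same dimension. A submodule $Y$ of $X^\theta$ has the same dimension as the submodule of $X$ that it generates, because the latter is a sum of finitely many translates $qY$ with $q\in Q$.

\setcounter{step}{0}
\begin{step}\label{step:dim}
$\dim A\leq1$.
\end{step}

\begin{proof}
Let $A_1$ be the largest submodule of $A$ of dimension at most $1$. By the remarks above, $A_1^\theta$ is the largest such submodule of $A^\theta$, so $F^{-1}(A_1)=A_1$. Consequently $F(A_1)$ has finite index in $A_1$, and $F$ induces an injective map with finite cokernel on $X=A/A_1$.

Let $X'$ be the direct limit of
\[
X\xrightarrow{\ F\ }X^\theta\xrightarrow{\ F\ }X^{\theta^2}\xrightarrow{\ F\ }\cdots.
\]
None of these modules has a non-zero submodule of dimension at most $1$, and $X$ has finite index in each of them. By Lemma \ref{lem:extension}, the module $X'$ is finitely generated. So the maps in this sequence are eventually onto, which means that $F$ is bijective on $X$.

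Put $\fa=\Ann A_1$. For $z\in\fa$, the element $\theta(z)$ annihilates $F(A_1)$, so the submodule $\theta(z)A_1$ is finite and hence zero. Thus $\theta(\fa)\subseteq\fa$. By the Artin--Rees lemma, there is an $n\geq 1$ such that $Y=\fa^nA$ meets $A_1$ trivially. We have $F(Y)\subseteq Y$, and we can view $Y$ as a submodule of $X$.

The preimages $F^{-j}(Y)$ form an ascending chain of submodules of $X$, which stabilises. As $F$ is bijective on $X$, it follows that $F(Y)=Y$. Therefore $Y\subseteq K(\varphi)$, so $\fa^nA=0$ and $\dim A\leq\dim R/\fa\leq1$.
\end{proof}

\begin{step}\label{step:weights}
After replacing $\varphi$ by a positive power, $\theta(q)q^{-1}$ acts unipotently on $A$ for all $q\in Q$.
\end{step}

\begin{proof}
Let $\mathcal{P}$ be the finite set of associated primes of $A$. They all have dimension $1$, so the fraction fields $k(\fp)$ of the rings $R/\fp$ are global fields. For any prime $\fp$ of dimension $1$, write $l_\fp$ for the length of the localisation at $\fp$. Since $F:A\to A^\theta$ is injective with finite cokernel,
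\[
l_\fp(A)=l_\fp(A^\theta)=\sum_{\fq\in\mathcal{P},\ \theta^{-1}(\fq)=\fp}[k(\fq):k(\fp)]\;l_\fq(A).
\]
Here $k(\fp)$ is embedded in $k(\fq)$ by $\theta$, and the second equality follows from a prime filtration of $A$.

The left hand side is non-zero exactly when $\fp\in\mathcal{P}$. So $\fq\mapsto\theta^{-1}(\fq)$ maps $\mathcal{P}$ onto itself, and is a permutation. Summing over $\fp\in\mathcal{P}$ shows that all the degrees are $1$. A global field has only finitely many automorphisms, so a power of $\theta$ fixes every $\fp\in\mathcal{P}$ and induces the identity on every $k(\fp)$. After passing to this power, $\theta(q)q^{-1}-1$ lies in $\bigcap_{\fp\in\mathcal{P}}\fp$, which is the radical of $\Ann A$.
\end{proof}

\begin{step}
For this power, $1-F$ has finite cokernel on $A$.
\end{step}

\begin{proof}
The map $1-F$ is injective, since $\fix(\varphi)=1$. The torsion subgroup $A_t$ of $A$ is a finitely generated submodule, so it has finite exponent $d$. The group $A/A_t\cong dA$ is torsion-free, and has finite rank by Step \ref{step:dim}. By Lemma \ref{lem:finite-rank}, the map $1-F$ has finite cokernel on $A/A_t$.

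A unipotent automorphism of an abelian group of finite exponent has finite order. By Step \ref{step:weights}, and since $Q$ is finitely generated, there is an $n\geq 1$ such that $\theta(q^n)$ and $q^n$ act identically on $A_t$ for all $q\in Q$. So on $A_t$, the map $1-F$ is linear over $R'=\ZZ[Q^n]$.

The $R'$-module $A_t$ is finitely generated of dimension at most $1$, so its localisation at any non-maximal prime has finite length. On such a localisation, the injective map $1-F$ is bijective. The cokernel of $1-F$ on $A_t$ therefore has dimension at most $0$, and is finite.
\end{proof}

This proves Theorem \ref{thm:metabelian}.

\section{Strongly scale-invariant solvable groups}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated strongly scale-invariant group that satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\Gamma$ is virtually solvable and has no infinite normal subgroup of finite exponent;
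\item[(ii)] $\Gamma$ is virtually metabelian.
\end{itemize}
Then $\Gamma$ is virtually nilpotent. In particular, this holds if $\Gamma$ is virtually solvable and virtually torsion-free.
\end{thm}

\begin{proof}
Let $\varphi$ be a self-embedding of $\Gamma$ with $K(\varphi)$ finite.

(i) By Lemma \ref{lem:affine}, Theorem \ref{thm:algebraic} applies to $\rho_p(\Gamma)$ and $s_p$ for every $p\in\Pi$. For each $p$, choose a faithful rational representation of $\Aff(\bC_p)$ and an isomorphism of abstract fields $\overline{\QQ}_p\cong\CC$. Taking the direct sum, we obtain a morphism $\rho:\Gamma\to\GL_n(\CC)$ with kernel $B$, and a matrix $s$ with
\[
\rho(\varphi(\gamma))=s\rho(\gamma)s^{-1}\qquad(\gamma\in\Gamma).
\]
All elements of $\Delta=\rho(\Gamma)$ have algebraic eigenvalues.

By Lemma \ref{lem:kernel}, the group $B$ is finite. A finite-by-nilpotent group is virtually nilpotent, so it suffices to show that $\Delta$ is virtually nilpotent. Since $\varphi$ is injective and maps $B$ into itself, we have $\varphi(B)=B$. So all groups $\varphi^j(\Gamma)$ contain $B$, and
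\[
\bigcap_{j\geq0}s^j\Delta s^{-j}=\rho(K(\varphi))
\]
is finite. This intersection remains finite if we pass to a finite index subgroup of $\Delta$ and a power of $s$. By Lemma \ref{lem:connected} and the Lie--Kolchin theorem, we may thus assume that $\Delta$ and $s$ are upper triangular. Let $\psi$ be the self-embedding of $\Delta$ given by conjugation with $s$. Then $\fix(\psi)$ is finite.

For $i\geq1$, let $\Delta_i$ be the group of unipotent elements of $\Delta$ whose first $i-1$ superdiagonals vanish. This gives a $\psi$-series $\Delta\rhd\Delta_1\rhd\ldots\rhd\Delta_n=1$. Conjugation with $s$ preserves diagonal entries, so $\psi_0$ is the identity and condition (2) of Theorem \ref{thm:criterion} holds.

Take a finite generating set of $\Delta$ that is closed under inverses. The diagonal entries of the generators lie in a number field $L$. Every entry of a product of generators is an $L$-linear combination of products of at most $n-1$ off-diagonal entries of generators. So all entries of all elements of $\Delta$ lie in one finite-dimensional $\QQ$-subspace $W$ of $\CC$. The $i$-th superdiagonal embeds $\Delta_i/\Delta_{i+1}$ in $W^{n-i}$, and condition (1) follows from Lemma \ref{lem:finite-rank}. By Theorem \ref{thm:criterion}, the group $\Delta$ is virtually nilpotent.

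(ii) By theorems of P. Hall \cite{hall54,hall59}, finitely generated metabelian groups satisfy the maximal condition on normal subgroups and are residually finite. Both properties pass to finite extensions. So $\Gamma$ has a largest finite normal subgroup $E$, and for large $n$ the group $\Gamma(n)$ is metabelian and meets both $E$ and $K(\varphi)$ trivially.

A finite normal subgroup of $\Gamma(n)$ has finitely many conjugates in $\Gamma$, and their product lies in $E$. Hence it is trivial. So Theorem \ref{thm:metabelian} applies to the restriction of $\varphi$ to $\Gamma(n)$, and this group is virtually nilpotent by Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Remarks}

Der\'e \cite{dere} determined which virtually nilpotent groups are strongly scale-invariant, in terms of positive gradings. Together with Theorem \ref{thm:main}, this classifies the strongly scale-invariant groups satisfying (i) or (ii).

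The restriction in (i) comes from the factor $T$ in Theorem \ref{thm:GW}, whose automorphism group is not a linear algebraic group in general. For solvable groups with an infinite normal subgroup of finite exponent, our result covers only the virtually metabelian ones.

\subsubsection*{Special case 1: groups of finite rank}

In a solvable group of finite abelian ranks, every subgroup of finite exponent is finite. So part (i) contains the theorem of \cite{dere} on virtually polycyclic groups, as well as \cite[Theorem 7.9]{DP}. The latter result could replace the final application of Theorem \ref{thm:criterion} in the proof of (i). What is new in that proof is that finite rank is a consequence of scale-invariance.

\subsubsection*{Special case 2: linear groups}

A finitely generated linear group in characteristic zero is virtually torsion-free by Selberg's lemma. By the Tits alternative \cite{tits}, it is virtually solvable unless it contains a non-abelian free group. So the conjecture holds for all linear groups in characteristic zero without such free subgroups, and in particular for the amenable ones.

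\subsection{Example}\label{subsec:example}

We illustrate Lemma \ref{lem:product}, and show that finite generation is needed in Theorems \ref{thm:algebraic} and \ref{thm:main}. For a $3$-adic unit $a$ of infinite order, consider the ring
\[
\Lambda=\ZZ[\tfrac13,a,a^{-1}]\cap\ZZ_3.
\]
Let $\Gamma=\Lambda\rtimes\ZZ$ be the torsion-free metabelian group of all maps
\[
(b,k):\QQ_3\to\QQ_3:z\mapsto a^kz+b\qquad(b\in\Lambda,\ k\in\ZZ).
\]
Conjugation with $z\mapsto3z+1$ defines the morphism
\[
\varphi:\Gamma\to\Gamma:(b,k)\mapsto(3b+1-a^k,\,k).
\]
For the series $\Gamma\rhd\Lambda\rhd1$, its linearisation is $\varphi_0=1$ and $\varphi_1=3$. Since $3\Lambda=\Lambda\cap3\ZZ_3$ has index $3$ in $\Lambda$, the morphism $\varphi$ is a self-embedding of index $3$.

The map $z\mapsto3z+1$ fixes $-\frac12\in\ZZ_3$, so an element of $\varphi^n(\Gamma)$ moves this point by an element of $3^n\ZZ_3$. Thus $K(\varphi)$ lies in the stabiliser of $-\frac12$, on which $\varphi$ is the identity. We get
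\[
K(\varphi)=\fix(\varphi)=\left\{\left(\tfrac12(a^k-1),\,k\right)\ \middle|\ a^k-1\in2\Lambda\right\}.
\]

For $a=5$, we have $\Lambda=\ZZ[\frac15]$ and $\Gamma$ is the Baumslag--Solitar group $BS(1,5)$. Here $[\Lambda:(1-\varphi_1)\Lambda]=2$, and $K(\varphi)$ is infinite, as Lemma \ref{lem:product} predicts (compare \cite[Section 3.2]{NP}).

For transcendental $a$, the powers of $a$ are pairwise distinct modulo $2\Lambda$. So $1-\varphi_1$ is injective with infinite cokernel, and $K(\varphi)=1$, although $\Gamma$ contains the wreath product $\ZZ\wr\ZZ$. By Theorem \ref{thm:main}, this group $\Gamma$ is not finitely generated.

\end{document}
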